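\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Pro}{{\mathbb P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\la}{\lambda}
\newcommand{\X}{{\bf X}}
\newcommand{\Y}{{\bf Y}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}

\newcounter{NN}
\newtheorem{definition}[NN]{Definition}
\newtheorem{lemma}[NN]{Lemma}
\newtheorem{proposition}[NN]{Proposition}
\newtheorem{theorem}[NN]{Theorem}
\newtheorem{corollary}[NN]{Corollary}
\newtheorem{remark}[NN]{Remark}

\begin{document}
\title{Laurent systems for arbitrary birational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
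\maketitle

\begin{abstract}
Hamad, Hone, van der Kamp and Quispel lifted the 12-parameter symmetric QRT map to a system with the Laurent property, and asked which birational maps admit such a lift. Here we show that all of them do. Every birational map in dimension $d$, with or without confined singularities, lifts to an explicit system in $d+3$ variables whose forward and backward iterates are Laurent polynomials. With more variables, the algebraic entropies of the lift and its inverse can be brought arbitrarily close to those of the given map and its inverse. For a particular quadratic map, we prove that equality is impossible for any lift obtained by adjoining scaling variables. On the other hand, every map of the plane with zero entropy has a Laurent lift with polynomial degree growth. For the general 18-parameter QRT map we obtain a three-component Laurent system with irreducible iterates, and the same argument proves a conjecture of the above authors in the symmetric case.
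\end{abstract}

\section{Introduction}

A birational map has the \emph{Laurent property} when the components of all its iterates are Laurent polynomials. The Somos recurrences \cite{Gal} are the best known examples, and cluster algebras provide many others \cite{FZ}. A map without this property may acquire it after being lifted to a space of higher dimension, a process called \emph{Laurentification}. For instance, the substitution $u_n=\tau_{n+1}\tau_{n-1}/\tau_n^2$ lifts $u_{n+1}u_n^2u_{n-1}=\alpha u_n+\beta$ to the Somos-4 recurrence.

Our starting point is the work of Hamad, Hone, van der Kamp and Quispel \cite{HHKQ} on the QRT maps \cite{QRT}. Using recursive factorisation \cite{HK}, they showed that on setting $u_n=s_n/t_n$ the 12-parameter symmetric QRT map lifts to the Laurent system
\begin{equation}\label{KP}
\begin{array}{rcl}
r_nr_{n-1}&=&Q(s_n,t_n),\\
s_{n+1}r_{n-1}&=&t_{n-1}F^{(1)}(s_n,t_n)-s_{n-1}F^{(2)}(s_n,t_n),\\
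t_{n+1}r_{n-1}&=&t_{n-1}F^{(2)}(s_n,t_n)-s_{n-1}F^{(3)}(s_n,t_n),
\end{array}
\end{equation}
where the $F^{(i)}$ are certain quartic forms and $Q=(F^{(2)})^2-F^{(1)}F^{(3)}$. They left open the question of what conditions a general birational map must satisfy in order to be Laurentified, and suggested that integrability should suffice. The difficulty lies in treating both directions of time at once: as they observed, homogeneous coordinates make the forward iterates polynomial, but the backward iterates then fail to be Laurent.

The expectation in the literature has been that Laurentification is possible when singularities are confined \cite{Hon2,HKQ}. This has been verified for many particular families, including generalised DTKQ maps \cite{HKQ} and deformed cluster maps \cite{GHKim,HKM,HoK}; see also \cite{GP,Via}. On the geometrical side, Laurent tau functions have been attached to divisor classes for Weyl group actions on rational varieties \cite{KMNOY,TT}, and the Laurent phenomenon in cluster algebras has been explained in terms of blowups and universal torsors \cite{GHK}. We are not aware of an earlier construction that applies to arbitrary maps.

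The main result of this paper is that no condition is needed, and that the cost in algebraic entropy \cite{BV} can be made as small as one likes. The basic mechanism comes from an observation of Hone \cite{Hon1}. For any non-constant polynomial $f$ with $f(0)\neq0$, the recurrence
\begin{equation}\label{hone}
x_{n+1}x_{n-1}=x_n^mf(x_n),\qquad m\geq2,
\end{equation}
has the Laurent property although its singularities are not confined. The reason is that $x_{n+1}/x_n$ accumulates factors forwards in time, while its reciprocal accumulates factors backwards. We use recurrences of this kind to absorb the denominators produced by a given map. As in (\ref{hone}), the iterates of the resulting systems generally have common factors.

In section 2 we give a criterion for a map to become Laurent when scaling variables are adjoined to it. We call lifts of this type gauge Laurentifications.

In section 3 we Laurentify an arbitrary birational map, first by an explicit system with three extra variables (Theorem \ref{univ}), and then with arbitrarily small increase in entropy (Theorem \ref{main}). This applies even to the maps with transcendental dynamical degree found in \cite{BDJK}. We also show that, for gauge Laurentifications, some increase can be unavoidable (Theorem \ref{sharp}).

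In section 4 we treat two classes of maps whose entropy can be preserved exactly. Together they include all maps of the plane with zero entropy (Theorem \ref{plane}).

In section 5 we extend (\ref{KP}) to the 18-parameter QRT map, a problem proposed in \cite{HHKQ}. We find the exact degrees of the iterates and prove that they are distinct and irreducible, which was conjectured for (\ref{KP}) in the appendix of that paper.

\section{Proving the Laurent property}

Unless stated otherwise we work over $\C$. Let $\varphi$ be a birational map of $\Pro^d$, $d\geq1$, with affine coordinates $u=(u^{(1)},\ldots,u^{(d)})$, and let $K=\C(u)$. The shift $\cS h=h\circ\varphi$ is an automorphism of $K$, and we write $h_n=\cS^nh$. The dynamical degree of $\varphi$ is
$$
\la(\varphi)=\lim_{n\to\infty}(\deg\varphi^n)^{1/n},
$$
and its algebraic entropy is $\log\la(\varphi)$. A birational change of coordinates alters $\deg\varphi^n$ by at most a constant factor.

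\begin{definition}
A birational map $\Phi$ of an affine space is a \emph{Laurentification} of $\varphi$ if the components of $\Phi^n$ are Laurent polynomials for all $n\in\Z$, and $\pi\circ\Phi=\varphi\circ\pi$ for some dominant rational map $\pi$ to $\Pro^d$.
\end{definition}

Dynamical degrees cannot increase on passing to a factor \cite[Theorem 1.1]{DN}, so every Laurentification satisfies
\begin{equation}\label{lower}
\la(\Phi)\geq\la(\varphi).
\end{equation}

Take additional variables $z=(z^{(1)},\ldots,z^{(\nu)})$. We say that $hz^m$, with $h\in K$ and $m\in\Z^\nu$, is \emph{homogeneous of weight} $m$.

\begin{definition}
A \emph{gauge extension} of $\varphi$ is an extension of $\cS$ to $K(z)$ of the form
\begin{equation}\label{gauge}
\cS z^m=g^mz^{Am},\qquad g\in(K^*)^\nu,\quad A\in GL_\nu(\Z).
\end{equation}
It defines a birational map $\Phi$ in the variables $(u,z)$. We call $\Phi$ a \emph{gauge Laurentification} if it has the Laurent property after an invertible monomial change of these variables.
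\end{definition}

In a gauge Laurentification the $u^{(i)}$ are Laurent monomials in the new coordinates, as is usual with tau functions. The Somos-4 recurrence and the system (\ref{KP}) are both of this type. Note that the inverse of a gauge extension is a gauge extension of $\varphi^{-1}$, with matrix $A^{-1}$. We write $\rho(A)$ for the spectral radius, taken to be $0$ if $\nu=0$.

\begin{lemma}\label{degs}
For any gauge extension, $\la(\Phi)=\max(\la(\varphi),\rho(A))$. If $\varphi$ has polynomial degree growth and $\rho(A)\leq1$, then $\Phi$ has polynomial degree growth.
\end{lemma}
\begin{proof}
Iterating (\ref{gauge}) gives
\begin{equation}\label{iter}
\cS^nz^m=z^{A^nm}\prod_{k=0}^{n-1}\cS^k\big(g^{A^{n-1-k}m}\big).
\end{equation}
The degree of a rational function is subadditive under products, and $\deg h_k\leq\deg h\,\deg\varphi^k$. Hence there is a constant $C$ such that
$$
C^{-1}\max\big(\deg\varphi^n,\|A^n\|\big)\leq\deg\Phi^n\leq C\Big(\deg\varphi^n+\|A^n\|+\sum_{k=0}^{n-1}\|A^{n-1-k}\|\deg\varphi^k\Big),
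$$
from which both statements follow.
\end{proof}

Given a gauge extension, let $R=\C[u^{\pm1},z^{\pm1}]$. We call a homogeneous element $w$ a \emph{Laurent element} if $w_n\in R$ for all $n\in\Z$. Shifts and products of Laurent elements are Laurent elements, as are sums of Laurent elements of equal weight. They remain Laurent elements when further gauge variables are adjoined. The next lemma is the form in which we use the mechanism behind (\ref{hone}).

\begin{lemma}\label{absorb}
Let $w\neq0$ be a Laurent element. Adjoin variables $\tau_0,\tau_1$, and extend $\cS$ by the recurrence
\begin{equation}\label{tau}
\tau_{n+1}\tau_{n-1}=\tau_n^2w_n .
\end{equation}
This is a gauge extension whose matrix has the eigenvalues of $A$ together with $1,1$. The $\tau_n$ are Laurent elements, and in $R[\tau_0^{\pm1},\tau_1^{\pm1}]$ we have
$$
w_1\cdots w_n\mid\tau_{n+1}\quad(n\geq1),\qquad w_{n+1}\cdots w_0\mid\tau_n\quad(n\leq-1).
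$$
\end{lemma}
\begin{proof}
The new matrix is block triangular, and the new diagonal block has characteristic polynomial $(\zeta-1)^2$. The ratio $c_n=\tau_{n+1}/\tau_n$ satisfies $c_n=c_{n-1}w_n$, and $c_0$ is a unit. Therefore
$$
\tau_{n+1}=\tau_nc_0\,w_1\cdots w_n\quad(n\geq1),\qquad
\tau_n=\tau_{n+1}c_0^{-1}\,w_{n+1}\cdots w_0\quad(n\leq-1),
$$
and the result follows by induction in each direction.
\end{proof}

\begin{theorem}\label{crit}
Suppose that $\varphi$ has a gauge extension with matrix $A$ such that
\begin{itemize}
\item[(i)] the weights of the non-zero Laurent elements generate $\Z^\nu$;
\item[(ii)] the field $K$ is generated over $\C$ by ratios of Laurent elements of equal weight.
\end{itemize}
Then $\varphi$ has a gauge Laurentification with $\nu+2$ gauge variables, whose matrix has the eigenvalues of $A$ together with $1,1$.
\end{theorem}
\begin{proof}
The ratios in (ii) form a field containing $\C$, so they exhaust $K$. By (i), every homogeneous element is then a ratio of Laurent elements. Taking a product of denominators, we find a Laurent element $w\neq0$ such that $wy$ is a Laurent element whenever $y$ is one of the $u^{(i)}$ or $z^{(j)}$.

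Apply Lemma \ref{absorb} to $w_0w_{-1}$. Then $w_n$ divides $\tau_{n+1}$ for $n\geq1$, and it divides $\tau_n$ for $n\leq-1$. Thus
$$
\cS^n(\tau_0\tau_1y)=\frac{\tau_n\tau_{n+1}}{w_n}\,(wy)_n
$$
is a Laurent polynomial for all $n\neq0$, while for $n=0$ it is a monomial. The coordinates $\tau_0$, $\tau_1$, $\tau_0\tau_1u^{(i)}$, $\tau_0\tau_1z^{(j)}$ are therefore Laurent elements, and they are related to $(u,z,\tau_0,\tau_1)$ by an invertible monomial change.
\end{proof}

\section{The general birational map}

In this section we first write down a Laurent system for an arbitrary birational map. We then modify the construction so as to control the growth of degrees, and show that the resulting bound cannot be improved for gauge Laurentifications.

\subsection{Laurentification of the general birational map}

In this subsection the coefficients may lie in any integral domain $\cR$, and $\varphi$ is birational over its field of fractions. Let $\X=(X^{(0)},\ldots,X^{(d)})$. Represent $\varphi$ and $\varphi^{-1}$ by vectors $\bF(\X)$ and $\bG(\X)$ of forms over $\cR$, of degrees $a$ and $b$ respectively. There are non-zero forms $Q,\tilde Q\in\cR[\X]$ of degree $ab-1$ such that
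$$
\bG(\bF(\X))=Q(\X)\,\X,\qquad\bF(\bG(\X))=\tilde Q(\X)\,\X .
$$
Evaluating $\bF(\bG(\bF(\X)))$ in two ways gives
\begin{equation}\label{QQ}
\tilde Q(\bF(\X))=Q(\X)^a .
\end{equation}

\begin{theorem}\label{univ}
The system
\begin{equation}\label{sys}
\tau_n\X_{n+1}=\tau_{n+1}\bF(\X_n),\qquad\tau_n^b\,\tau_{n+2}=\tau_{n+1}^{b+1}Q(\X_n)
\end{equation}
defines a birational map in the $d+3$ variables $(\X_0,\tau_0,\tau_1)$, which is a Laurentification of $\varphi$. For all $n\in\Z$, the components of $\X_n$ and $\tau_n$ belong to $\cR[\X_0,\tau_0^{\pm1},\tau_1^{\pm1}]$.
\end{theorem}
\begin{proof}
With $c_n=\tau_{n+1}/\tau_n$, the system becomes
\begin{equation}\label{fw}
\X_{n+1}=c_n\bF(\X_n),\qquad c_{n+1}=c_n^bQ(\X_n),\qquad\tau_{n+1}=c_n\tau_n .
\end{equation}
Hence $\X_n,c_n,\tau_n$ are polynomials in $\X_0,c_0,\tau_0$ for $n\geq0$. From (\ref{fw}) and (\ref{QQ}) we find
$$
\bG(\X_{n+1})=c_{n+1}\X_n,\qquad\tilde Q(\X_{n+1})=c_n^{ab-1}Q(\X_n)^a=c_{n+1}^a/c_n .
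$$
So the map is birational, and in terms of $\bar c_n=1/c_n$ its inverse is
$$
\X_n=\bar c_{n+1}\bG(\X_{n+1}),\qquad\bar c_n=\bar c_{n+1}^{\,a}\tilde Q(\X_{n+1}),\qquad\tau_n=\bar c_n\tau_{n+1}.
$$
Hence $\X_n,\bar c_n,\tau_n$ are polynomials in $\X_0,\bar c_0,\tau_0$ for $n\leq0$. Both $c_0$ and $\bar c_0$ are Laurent monomials in $\tau_0,\tau_1$, which proves the Laurent property. The projection of $\X_n$ to $\Pro^d$ evolves according to $\varphi$.
\end{proof}

\begin{remark}\label{cost}
The system (\ref{sys}) is a gauge Laurentification, with gauge variables $X^{(0)}_0,c_0,\tau_0$. By (\ref{fw}), its matrix has characteristic polynomial $(\zeta-1)(\zeta^2-(a+b)\zeta+1)$. So whenever $a>1$ it has positive entropy, even if $\varphi$ is integrable. The excess growth comes from common factors: for $n\geq0$, $Q(\X_n)$ divides every component of $\X_m$ for all $m\geq n+2$.
\end{remark}

\subsection{Growth of degrees}

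To reduce the excess, we replace $\varphi$ by a high iterate and delay the entry of the common factors. Fix integers $L\geq1$ and $N\geq2L$. From now on, let $\bF$ and $\bG$ represent $\varphi^L$ and $\varphi^{-L}$, with
$$
a=\deg\varphi^L,\qquad b=\deg\varphi^{-L}.
$$
Put $\bU_n=(1,u_n)$, and adjoin variables $t_0,\ldots,t_{N-1}$ subject to the recurrence
\begin{equation}\label{delay}
t_{n+N}\,t_n=t_{n+N-L}^{\,a}\,t_{n+L}^{\,b}\,F^{(0)}(\bU_{n+N-L})\,G^{(0)}(\bU_{n+L}).
\end{equation}
For $0\leq j<N$, let $q_j\in\C[u]$ be the least common denominator of the components of $\bU_j$, and take the gauge variables to be the ratios $t_j/q_j$. This is a gauge extension of $\varphi$ itself, and its matrix is the companion matrix of
\begin{equation}\label{charp}
P(\zeta)=\zeta^N-a\zeta^{N-L}-b\zeta^L+1 .
\end{equation}
Since $\bF(\bU_n)=F^{(0)}(\bU_n)\bU_{n+L}$ and $\bG(\bU_n)=G^{(0)}(\bU_n)\bU_{n-L}$, the vectors $\X_n=t_n\bU_n$ satisfy
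\begin{equation}\label{tensor}
X^{(i)}_{n+N}X^{(j)}_n=F^{(i)}(\X_{n+N-L})\,G^{(j)}(\X_{n+L}),\qquad0\leq i,j\leq d .
\end{equation}

\begin{proposition}\label{reg}
The components of $\X_0$ are Laurent elements.
\end{proposition}
\begin{proof}
Let $p\in\C[u]$ be irreducible. Let $v_p(h)$ be the order of $h\in K$ along $p$, and set $v_p(hz^m)=v_p(h)$. It suffices to show that, for every such $p$,
$$
\mu_n:=\min_iv_p(X_n^{(i)})\geq0\qquad\text{for all }n\in\Z .
$$
By the choice of the $q_j$ we have $\mu_0=\cdots=\mu_{N-1}=0$. Taking the minimum over $i$ and $j$ in (\ref{tensor}) gives the tropical inequality
\begin{equation}\label{trop}
\mu_{n+N}+\mu_n\geq a\mu_{n+N-L}+b\mu_{n+L}.
\end{equation}
We claim that $\mu_m\geq\mu_{m-L}\geq0$ for all $m\geq L$. This is clear for $m<N$. If $m=n+N$ with $n\geq0$, then $n+L$ and $m-L$ both lie between $L$ and $m-1$. By induction, $\mu_{n+L}\geq\mu_n\geq0$ and $\mu_{m-L}\geq0$, so (\ref{trop}) yields
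$$
\mu_m\geq a\mu_{m-L}+(b\mu_{n+L}-\mu_n)\geq\mu_{m-L}.
$$
Thus $\mu_n\geq0$ for $n\geq0$. The sequence $\mu_{N-1-n}$ has the same initial values and satisfies (\ref{trop}) with $a$ and $b$ interchanged, so the same argument covers negative indices.
\end{proof}

A similar monotonicity argument is applied to max-plus recurrences in \cite{Can}. We can now prove the main result.

\begin{theorem}\label{main}
For every birational map $\varphi$ of $\Pro^d$ and every $\epsilon>0$, there is a gauge Laurentification $\Phi$ of $\varphi$ such that
$$
\la(\varphi)\leq\la(\Phi)<\la(\varphi)+\epsilon,\qquad\la(\varphi^{-1})\leq\la(\Phi^{-1})<\la(\varphi^{-1})+\epsilon .
$$
\end{theorem}
\begin{proof}
By Proposition \ref{reg}, $t_0,\ldots,t_{N-1}$ are Laurent elements, and their weights form a basis of $\Z^N$. Also $u^{(i)}=X_0^{(i)}/X_0^{(0)}$. So Theorem \ref{crit} gives a gauge Laurentification $\Phi$ in $d+N+2$ variables, whose matrix $A$ has characteristic polynomial $(\zeta-1)^2P(\zeta)$.

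Let $\alpha=\la(\varphi)+\epsilon>1$ and $\beta=\la(\varphi^{-1})+\epsilon>1$. Choose $L$ so large that $a<\alpha^L$ and $b<\beta^L$. Then choose $N\geq2L$ so large that
$$
a\alpha^{-L}+b\alpha^{L-N}+\alpha^{-N}<1,\qquad b\beta^{-L}+a\beta^{L-N}+\beta^{-N}<1 .
$$
By the first inequality, (\ref{charp}) has no root with $|\zeta|\geq\alpha$. By the second, the reciprocal polynomial $\zeta^NP(1/\zeta)$ has no root with $|\zeta|\geq\beta$. Hence $\rho(A)<\alpha$ and $\rho(A^{-1})<\beta$, and the result follows from Lemma \ref{degs} applied to $\Phi$ and $\Phi^{-1}$.
\end{proof}

Combining this with (\ref{lower}), we obtain the following.

\begin{corollary}
The algebraic entropy of a birational map is the infimum of the algebraic entropies of its Laurentifications.
\end{corollary}

\subsection{A map whose entropy must increase}

There is an arithmetical obstruction to attaining this infimum with a gauge Laurentification.

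\begin{proposition}\label{unit}
Suppose that there is a positive number $\theta<\la(\varphi)$ such that, for each $h\in K^*$, the order of $h_n$ along each of the $d+1$ coordinate hyperplanes is $O(\theta^n)$ as $n\to+\infty$. Then for every gauge Laurentification, $\la(\Phi)=\rho(A)$, and this number is an algebraic unit.
\end{proposition}
\begin{proof}
Take $\kappa>\max(\theta,\rho(A))$, and let $u^lz^m$ be one of the coordinates in which $\Phi$ has the Laurent property. Its $n$th shift has the form $z^{A^nm}p_n(u)$, where $p_n$ is a Laurent polynomial. By (\ref{iter}) and the hypothesis, the orders of $p_n$ along the coordinate hyperplanes are $O(\kappa^n)$. A Laurent polynomial whose orders along these hyperplanes are at least $-J$ is a form of degree $(d+1)J$ divided by $(X^{(0)}\cdots X^{(d)})^J$. Hence $\deg\Phi^n=O(\kappa^n)$, and so $\la(\Phi)\leq\max(\theta,\rho(A))$.

By Lemma \ref{degs}, $\la(\Phi)=\max(\la(\varphi),\rho(A))>\theta$, which forces $\la(\Phi)=\rho(A)$. The eigenvalues of $A\in GL_\nu(\Z)$ are algebraic units. So is $\rho(A)$, because its square is the product of an eigenvalue with its complex conjugate.
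\end{proof}

Consider the quadratic map of the plane given by
\begin{equation}\label{quad}
\varphi:\ \X\mapsto\Lambda\begin{pmatrix}X^{(1)}X^{(2)}\\X^{(0)}X^{(2)}\\X^{(0)}X^{(1)}\end{pmatrix},\qquad
\Lambda=\begin{pmatrix}1&1&1\\1&2&3\\1&3&6\end{pmatrix},\qquad
\Lambda^{-1}=\begin{pmatrix}3&-3&1\\-3&5&-2\\1&-2&1\end{pmatrix}.
\end{equation}

\begin{theorem}\label{sharp}
The map (\ref{quad}) has $\la(\varphi)=2$, but every gauge Laurentification of $\varphi$, or of any map birationally conjugate to it, has $\la(\Phi)>2$. Along any sequence of these with $\la(\Phi)\to2$, the number of variables tends to infinity.
\end{theorem}
\begin{proof}
Let $T$ be the coordinate triangle. The map $\varphi$ is an isomorphism from $\Pro^2\setminus T$ to $\Pro^2\setminus\Lambda T$. It is undefined at the vertices of $T$, and it contracts the sides of $T$ to the columns of $\Lambda$. Let $\Omega_+$ and $\Omega_-$ be the sets of real points having coordinates with the strict sign patterns $(+,+,+)$ and $(+,-,+)$. The signs of the entries of $\Lambda^{\pm1}$ give two facts.
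\begin{itemize}
\item[(a)] The columns of $\Lambda$ lie in $\Omega_+$, and $\varphi(\Omega_+)\subset\Omega_+$. So their forward orbits never meet $T$.
\item[(b)] If $\X$ is a vertex of $T$ or lies in $\Omega_-$, then $\Lambda^{-1}\X\in\Omega_-$, so that $\X\notin\Lambda T$ and $\varphi^{-1}(\X)\in\Omega_-$. So the backward orbit of a vertex, including the vertex itself, never meets $\Lambda T$.
\end{itemize}
By (a), no curve is ever mapped to a point of indeterminacy. Therefore no cancellation occurs under iteration, and $\deg\varphi^n=2^n$.

Let $v$ be any divisorial valuation of $K$. We show that $v(h_n)$ is bounded for $n\geq0$, for each $h\in K^*$. Put $v_n(h)=v(h_n)$, and let $Z_n\subset\Pro^2$ be the centre of $v_n$, which is a point or a curve. If $Z_n\not\subset T$, then $\varphi$ is a local isomorphism at the generic point of $Z_n$, and maps it to the generic point of $Z_{n+1}$. The corresponding statement for $\varphi^{-1}$ shows that $Z_n\subset T$ implies $Z_{n+1}\subset\Lambda T$.

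Suppose that $Z_n\subset T$ for infinitely many $n\geq0$. All of these centres must be vertices, since otherwise some $Z_{n+1}$ would be a column of $\Lambda$, and by (a) no later centre would lie in $T$. Take two successive indices $m<n$ with centres in $T$. Then $Z_{m+1}$ lies both in $\Lambda T$ and in the backward orbit of the vertex $Z_n$, contradicting (b).

Thus, from some index onwards, local isomorphisms identify all the $v_n$. If their centres are curves, then $v_n$ is a fixed multiple of the order along $Z_n$. If their centres are points, then $v_n(f)\leq C\,\mathrm{mult}_{Z_n}f$ for all $f$ regular at $Z_n$, with $C$ independent of $n$. Indeed, $v_n$ is obtained by a fixed pattern of finitely many point blowups, and multiplicities of strict transforms do not increase. In either case, $|v_n(h)|$ is bounded by a constant times $\deg h$.

In any birational system of coordinates, the three coordinate lines define divisorial valuations of $K$. So Proposition \ref{unit} applies with $\theta=1$. As $2$ is not a unit, $\la(\Phi)=\rho(A)>2$. Finally, integer matrices of bounded size with $\rho(A)\leq3$ have only finitely many characteristic polynomials, which gives the last statement.
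\end{proof}

\section{Maps with zero entropy}

The aim of this section is to Laurentify all maps of the plane with zero entropy while keeping polynomial degree growth. This requires two constructions, each of which works in any dimension.

\subsection{Automorphisms}

The first construction adapts the idea of attaching tau functions to a Picard lattice, as in \cite{GHK,KMNOY,TT}.

\begin{proposition}\label{aut}
Suppose that $\varphi$ is birationally conjugate to an automorphism $f$ of a smooth projective variety $Y$. Then $\varphi$ has a gauge Laurentification with $\rho(A)=\la(\Phi)=\la(\varphi)$.
\end{proposition}
\begin{proof}
Identify $\C(Y)$ with $K$. Since $Y$ is rational, $\mathrm{Pic}\,Y$ is a lattice, of rank $\nu$ say, and the spectral radius of $f^*$ on this lattice is $\la(\varphi)$. Let $\sum_{j=0}^\nu\chi_j\zeta^j$ be the characteristic polynomial of $f^*$, so that $\chi_\nu=1$ and $\chi_0=\pm1$. Choose an effective very ample divisor $D$, and a basis $e^{(0)}=1,e^{(1)},\ldots,e^{(k)}$ for the functions with poles bounded by $D$. Put $D_n=(f^n)^*D$. By the Cayley--Hamilton theorem there is $h\in K^*$ with
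\begin{equation}\label{CH}
\sum_j\chi_jD_{n+j}=\mathrm{div}\,h_n\qquad\text{for all }n\in\Z .
\end{equation}
Adjoin $t_0,\ldots,t_{\nu-1}$ subject to $\prod_jt_{n+j}^{\chi_j}=h_n$. Take the gauge variables to be the ratios $t_j/q_j$, where $q_j\in\C[u]$ is the least common denominator of $e^{(0)}_j,\ldots,e^{(k)}_j$. The matrix of this gauge extension has the same characteristic polynomial as $f^*$.

For an irreducible $p\in\C[u]$, let $v_p(D_n)$ be the value of $v_p$ on a local equation for $D_n$ at the centre of $v_p$ in $Y$. Since $|D_n|$ has no base points,
$$
v_p(D_n)=-\min_iv_p(e_n^{(i)}).
$$
By (\ref{CH}), the sequences $v_p(t_n)$ and $v_p(D_n)$ satisfy the same linear recurrence. They agree for $0\leq n<\nu$, and hence for all $n\in\Z$. So $v_p(t_ne_n^{(i)})\geq0$, and each $t_0e^{(i)}$ is a Laurent element. In particular the $t_j$ are Laurent elements. The $e^{(i)}$ generate $K$ because $D$ is very ample, so Theorem \ref{crit} and Lemma \ref{degs} give the result.
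\end{proof}

\subsection{Cascades of projective maps}

We call $\varphi$ a \emph{cascade} if $K$ has a system of algebraically independent generators, divided into blocks ${\bf w}^{(1)},\ldots,{\bf w}^{(k)}$, such that $\cS$ acts on ${\bf w}^{(j)}$ by an invertible projective transformation with coefficients in $K_{j-1}=\C({\bf w}^{(1)},\ldots,{\bf w}^{(j-1)})$. These maps are linearisable, and their singularities need not be confined.

\begin{proposition}\label{casc}
Every cascade has a gauge Laurentification with polynomial degree growth.
\end{proposition}
\begin{proof}
We show by induction on $j$ that $\varphi$ has a gauge extension with unipotent matrix, satisfying condition (i) of Theorem \ref{crit}, in which every element of $K_j$ is a ratio of Laurent elements of equal weight. For $K_0=\C$ no gauge variables are needed.

Assume this for $K_{j-1}$. After clearing denominators, the transformation of ${\bf w}^{(j)}$ is given by a matrix $B$ whose entries are Laurent elements of equal weight. Put $\delta=\det B\neq0$. Adjoin a gauge variable $z'$, and let $\Y$ be $z'$ times a vector of polynomials in $u$ proportional to $(1,{\bf w}^{(j)})$. The equation $\cS\Y=B\Y$ determines $\cS z'$, and defines a gauge extension whose matrix is again unipotent.

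The components of $\Y_n$ are Laurent polynomials for $n\geq0$. By Cramer's rule, so are those of $\delta_n\cdots\delta_{-1}\Y_n$ for $n<0$. Now apply Lemma \ref{absorb} with $w=\delta_{-1}$. For $n<0$ the product $\delta_n\cdots\delta_{-1}$ divides $\tau_n$. Hence $\tau_0$, $\tau_1$ and the components of $\tau_0\Y$ are Laurent elements. Their weights supply the three new generators needed for (i), and the ratios of the components of $\tau_0\Y$ give ${\bf w}^{(j)}$. This completes the induction.

Theorem \ref{crit} now gives a gauge Laurentification with $\rho(A)=1$. The $n$th shift of ${\bf w}^{(j)}$ is obtained from a product of $n$ matrices with entries in $K_{j-1}$, so its degree is polynomially bounded, by another induction on $j$. Thus Lemma \ref{degs} applies.
\end{proof}

\subsection{Maps of the plane}

Diller and Favre \cite[Theorem 0.2]{DF} proved that a birational map of the plane with $\la(\varphi)=1$ has bounded, linear or quadratic degree growth. In the bounded and quadratic cases it is conjugate to an automorphism of a smooth projective surface. In the linear case it preserves a pencil of rational curves, so by the Noether--Enriques theorem it is a cascade with two blocks of size one. Propositions \ref{aut} and \ref{casc}, together with Lemma \ref{degs}, therefore give the following.

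\begin{theorem}\label{plane}
A birational map of the plane has zero algebraic entropy if and only if it has a Laurentification with polynomial degree growth. This can be taken to be a gauge Laurentification in the given coordinates.
\end{theorem}

The converse implication here is (\ref{lower}). A simple example without confinement is $(x,y)\mapsto(x+1,xy)$, which is not conjugate to an automorphism (see \cite{CC}). On setting $y_n=\tau_n/\tau_{n-1}$, it lifts to the Laurent system $x_{n+1}=x_n+1$, $\tau_{n+1}\tau_{n-1}=\tau_n^2x_n$.

\section{The 18-parameter QRT map}

For the QRT maps there is a more economical lift, with no common factors. Let $\cA=(a_{ij})$ and $\cB=(b_{ij})$ be $3\times3$ matrices of indeterminates. We treat two cases together: either all 18 entries are independent, or both matrices are symmetric, with 12 independent entries. Let $\cR=\Z[a_{ij},b_{ij}]$, with field of fractions $\K$.

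\subsection{Laurentification of the asymmetric QRT map}

For $\bx=(s,t)^T$ put $\bV(\bx)=(s^2,st,t^2)^T$, and consider the pencil spanned by the biquadratic forms $\bV(\bx)^T\cA\bV(\by)$ and $\bV(\bx)^T\cB\bV(\by)$. Define
$$
\bF(\by)=\cA\bV(\by)\times\cB\bV(\by),\qquad
M=\begin{pmatrix}-F^{(2)}&F^{(1)}\\-F^{(3)}&F^{(2)}\end{pmatrix},\qquad
Q=(F^{(2)})^2-F^{(1)}F^{(3)} .
$$
Then $M^2=QI$ and $\det M=-Q$. Moreover, $Q$ is the resultant of the two biquadratics with respect to $\bx$. Let $\tilde M(\bx)$ and $\tilde Q(\bx)$ be defined in the same way from $\cA^T$ and $\cB^T$. The QRT map of $\Pro^1\times\Pro^1$ is the composition of the switches $\bx\mapsto M(\by)\bx$ and $\by\mapsto\tilde M(\bx)\by$ \cite{QRT}. With one extra variable $r$, these lift to the involutions
$$
\iota_H:(\bx,\by,r)\mapsto\left(\frac{M(\by)\bx}{r},\ \by,\ \frac{Q(\by)}{r}\right),\qquad
\iota_V:(\bx,\by,r)\mapsto\left(\bx,\ \frac{\tilde M(\bx)\by}{r},\ \frac{\tilde Q(\bx)}{r}\right).
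$$
Applying them alternately to $(\bx_0,\bx_1,r_0)=(\bx,\by,r)$ generates the system
\begin{equation}\label{asym}
r_nr_{n-1}=Q_n(\bx_n),\qquad r_{n-1}\bx_{n+1}=M_n(\bx_n)\,\bx_{n-1},\qquad\bx_n=(s_n,t_n)^T,
\end{equation}
where $(M_n,Q_n)$ is $(M,Q)$ for odd $n$ and $(\tilde M,\tilde Q)$ for even $n$. With $u_n=s_n/t_n$, the QRT map is $(u_0,u_1)\mapsto(u_2,u_3)$. In the symmetric case (\ref{asym}) is precisely (\ref{KP}).

\begin{lemma}\label{base}
The octic forms $Q$ and $\tilde Q$ are irreducible over $\K$. The pencil has exactly eight base points, which are conjugate over $\K$. If $(\bx_*,\by_*)$ is one of them, then the image of $M(\by_*)$ is spanned by $\bx_*$.
\end{lemma}
\begin{proof}
Specialise to the symmetric pencil spanned, in affine coordinates, by $u^2v^2+u+v$ and $(u+v)^2-2$. Then $\bF=(-v^2-2,\ -v^4+2v^2+v,\ 2v^3-1)^T$, and
$$
Q=\tilde Q=v^8-4v^6+4v^4+8v^3-2 .
$$
This is irreducible over $\mathbb Q$ by Eisenstein's criterion, so by Gauss's lemma the generic $Q$ and $\tilde Q$ are irreducible over $\K$.

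Thus $Q$ has eight simple, conjugate roots $\by_*$. At such a root $\bF(\by_*)\neq0$, since otherwise the root would be double. So the two quadratics in $\bx$ are linearly independent, and have exactly one common root $\bx_*=(s,t)^T$. Both $\bV(\bx_*)$ and $\bF(\by_*)$ are orthogonal to $\cA\bV(\by_*)$ and $\cB\bV(\by_*)$, so they are proportional. Hence $M(\by_*)$ is a non-zero multiple of $(s,t)^T(-t,s)$.
\end{proof}

A non-zero bihomogeneous form $f\in\K[\bx,\by]$ therefore has the same multiplicity $m(f)$ at all eight base points, and $m(f_1f_2)=m(f_1)+m(f_2)$. Grade $R=\K[\bx,\by,r^{\pm1}]$ by the degrees in $\bx$, $\by$ and $r$. Let $U\subset R$ be the graded subring spanned by the elements
$$
fr^{-c},\qquad c\in\Z,\quad c\leq m(f).
$$
It contains $r$ and the components of $\bx$ and $\by$, and $U[r^{-1}]=R$. The following description of $U$ is analogous to that of the upper bound of a cluster algebra \cite{BFZ,GHK}.

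\begin{lemma}\label{upper}
We have $U=R\cap\iota_H(R)=R\cap\iota_V(R)$.
\end{lemma}
\begin{proof}
If $f$ has degree $p$ in $\bx$, then
$$
\iota_H(fr^{-c})=f(M(\by)\bx,\by)\,Q(\by)^{-c}\,r^{c-p}.
$$
The involution $\iota_H$ acts invertibly on the three degrees, so an element of $R$ is mapped into $R$ if and only if each of its homogeneous components is. It thus suffices to show that $f(M(\by)\bx,\by)$ vanishes to order exactly $m(f)$ along each root $\by_*$ of $Q$.

Let $\eta$ be a local parameter at $\by_*$. Since $\det M$ has a simple zero there, $M$ has the Smith form $E\,\mathrm{diag}(1,\eta)\,E'$, with $E$ and $E'$ invertible at $\eta=0$. By Lemma \ref{base}, the first column of $E(0)$ is proportional to $\bx_*$. Hence the substitution $\bx=E(\eta)(1,\xi)^T$ gives local coordinates $(\xi,\eta)$ centred at the base point. Let $\hat f(\xi,\eta)$ be the expression for $f$ in these coordinates, and let $\hat f_m$ be its leading form, of degree $m=m(f)$. With $(\xi_0,\xi_1)^T=E'\bx$ we get
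$$
f(M(\by)\bx,\by)=\xi_0^p\,\hat f(\eta\xi_1/\xi_0,\eta)=\eta^m\xi_0^p\,\hat f_m(\xi_1/\xi_0,1)+O(\eta^{m+1}),
$$
as required. The proof for $\iota_V$ is the same, with the same eight base points.
\end{proof}

\begin{theorem}\label{qrtL}
The system (\ref{asym}) has the Laurent property: for all $n\in\Z$, the iterates $r_n,s_n,t_n$ belong to $\hat\cR=\cR[r_0^{\pm1},s_0,t_0,s_1,t_1]$, and each has content $1$ over $\cR$.
\end{theorem}
\begin{proof}
As $\iota_H$ and $\iota_V$ are involutions, Lemma \ref{upper} shows that both are automorphisms of $U$. So all the iterates lie in $U\subset R$.

It remains to consider the coefficients. The first and last coefficients of $Q$ are the resultants formed from the first and last columns of $\cA$ and $\cB$, respectively. Each is the resultant of two generic quadratics, and so is irreducible over $\Z$. They involve different sets of variables, so they are coprime. Hence $Q$, and likewise $\tilde Q$, is non-zero modulo each prime element $\varpi$ of $\cR$. Modulo $\varpi$, the formulae for $\iota_H$ and $\iota_V$ therefore still define birational involutions. It follows that they send a polynomial not divisible by $\varpi$ to a ratio of such polynomials, so they preserve the $\varpi$-adic valuation. Every iterate thus has valuation zero for every $\varpi$, which proves the result.
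\end{proof}

\subsection{Irreducibility and growth of degrees}

The iterates are bihomogeneous in $(\bx_0,\bx_1)$. By (\ref{asym}), the bidegrees ${\bf d}_n$ of $\bx_n$ and ${\bf e}_n$ of $r_n$ satisfy
$$
{\bf e}_n+{\bf e}_{n-1}=8{\bf d}_n,\qquad{\bf d}_{n+1}+{\bf e}_{n-1}=4{\bf d}_n+{\bf d}_{n-1},
$$
with ${\bf d}_0=(1,0)$, ${\bf d}_1=(0,1)$ and ${\bf e}_0=(0,0)$. The solution is
\begin{equation}\label{bideg}
{\bf d}_n=\big((n-1)^2,\,n^2\big),\qquad{\bf e}_n=\big(4n(n-1),\,4n(n+1)\big).
\end{equation}

\begin{theorem}\label{irr}
Apart from the unit $r_0$, the iterates $r_n,s_n,t_n$, $n\in\Z$, are irreducible and pairwise coprime in $\hat\cR$, for both the 18-parameter and the 12-parameter system. As a rational function of $(u_0,u_1)$, $u_n$ has bidegree $((n-1)^2,n^2)$.
\end{theorem}
\begin{proof}
We first show that the five initial variables are prime in $U$. By Lemma \ref{base}, no base point lies on $s_0=0$, so $m(s_0)=0$. Hence $s_0U=s_0R\cap U$, which is a prime ideal. The same applies to $t_0,s_1,t_1$. The graded ideal $rU$ is spanned by the elements $fr^{-c}$ with $c<m(f)$. The homogeneous elements of $U$ outside it are those with $c=m(f)$, and these are closed under multiplication. So $rU$ is prime as well.

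Each iterate is the image of an initial variable under an automorphism of $U$, and so is prime in $U$. It is therefore either prime or a unit in $R=U[r^{-1}]$. By (\ref{bideg}), only $r_0$ has bidegree $(0,0)$, so all the others are prime in $R$. Having content $1$, they are irreducible in $\hat\cR$.

Associated elements have equal bidegrees, and the vectors in (\ref{bideg}) are all distinct. Also $s_n$ and $t_n$ are not associated, because their ratio is a non-constant function of $u_0,u_1$. This proves coprimality. In particular $u_n=s_n/t_n$ is in lowest terms, so its bidegree is ${\bf d}_n$.
\end{proof}

The two components of ${\bf d}_n$ add up to $2n^2-2n+1$, in agreement with the degree found in \cite{HHKQ} for the symmetric map.

\section{Concluding remarks}

We have shown that every birational map can be Laurentified, with entropy arbitrarily close to its own. The mere existence of a Laurent lift therefore implies nothing about integrability or singularity confinement. Such information must come from further properties of the lift, such as its degree growth, as in Theorem \ref{plane}, or the coprimality of its iterates, as in Theorem \ref{irr}.

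Two questions remain open. First, Theorem \ref{sharp} concerns gauge Laurentifications only, and we do not know whether the map (\ref{quad}) has a Laurentification of some other kind with entropy exactly $\log2$. Second, in dimension three and above we do not know whether every map with polynomial degree growth has a Laurentification with polynomial degree growth. Section 4 settles this for automorphisms and cascades, while in general Theorem \ref{main} gives only arbitrarily small entropy.

\end{document}
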